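\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathbf{c}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\br}{\trianglelefteq}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A convexity theorem for chimney retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mili\'cevi\'c, Naqvi, Schwer, and Thomas compute the shadow of a dominant coweight $\lambda$ with respect to a chimney by a recursion, and show that it governs certain intersections of orbits in the affine Grassmannian. We solve this recursion away from the walls of the chimney. Suppose that the root system is simply laced and that the coordinates of $\lambda$ are at most $m$. Then a lattice point of the Weyl polytope lies in the shadow as soon as either this point or the origin is separated from the chimney by $m$ walls in every root direction. The number $m$ is optimal. In the remaining types we obtain a bound which is also independent of the rank, and which is optimal up to an additive constant, except possibly in type $F_4$.
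\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A retraction flattens an affine building onto one of its apartments. The image of a sphere under a retraction is a finite set, called a shadow. When the building comes from a reductive group, shadows tell us which double cosets meet.

For the retraction from a chamber at infinity, the shadow of a vertex is the set of all lattice points of its Weyl polytope. For the more general chimney retractions, Mili\'cevi\'c, Naqvi, Schwer, and Thomas give a recursion \cite[Theorem~1.1]{MNST}, and their examples show that lattice points can be missing, forming ``notches'' and ``holes''. The lack of a closed description is discussed in \cite[Section~1.3]{MST}.

In this paper we prove a convexity theorem for all chimneys. It confines the notches and holes to strips along the walls of the chimney, and it shows that they disappear once the chimney is far enough from the origin. In simply-laced types we find the optimal distance for both statements.

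\subsection{Retractions and shadows}

Let $X$ be a thick affine building with irreducible root system $\Phi$, spherical Weyl group $W_0$, and coroot lattice $R^\vee$. Fix an apartment $A$. A \emph{chimney} $(J,y)$ is a certain collection of half-apartments of $A$, one for each wall. It is represented by a region which lies between adjacent walls for the roots of a Levi subsystem, and goes to infinity in the other root directions. Alcoves and chambers at infinity are the two extreme cases.

The \emph{shadow} $\Sh_{J,y}(\lambda)$ of a dominant coweight $\lambda$ is the image, under the retraction from the chimney, of the set of vertices of $X$ at vector distance $\lambda$ from the origin. It is contained in
\[
\Pi(\lambda)=\Conv(W_0\lambda)\cap(\lambda+R^\vee).
\]

Let $\mu$ be a coweight. For each root $\alpha$, count the $\alpha$-walls which separate $\mu$ from the chimney and do not contain $\mu$. The \emph{depth} of $\mu$ is the least of these numbers. Only the roots of the Levi subsystem matter here, since the count is infinite for the others.

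\subsection{Convexity of shadows}

Write $\lambda_i=\pr{\lambda}{\alpha_i}$, where the $\alpha_i$ are the simple roots. Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Let $\kappa$ be the largest coefficient of the highest root.

\begin{thm}\label{thm:main}
Let $m\geq r$ be an integer, and let $\lambda$ be a dominant coweight with $\lambda_i\leq m$ for all $i$. Put
\[
D=\begin{cases} m & \text{if $\Phi$ is simply laced,}\\ \kappa(m+1) & \text{otherwise.}\end{cases}
\]
Let $(J,y)$ be any chimney and $\mu$ any coweight. If either $\mu$ or the origin has depth at least $D$, then
\[
\mu\in\Sh_{J,y}(\lambda)\quad\Longleftrightarrow\quad \mu\in\Pi(\lambda).
\]
In particular, $\Sh_{J,y}(\lambda)=\Pi(\lambda)$ whenever the origin has depth at least $D$.
\end{thm}

For a chamber at infinity all depths are infinite, and we recover Schwer's convexity theorem \cite{Hitzel}; see also \cite{Rapoport}. That theorem carries over directly to a chimney if the Weyl polytope does not reach its walls. In general this requires depth about $(h-1)m$, where $h$ is the Coxeter number. Theorem~\ref{thm:main} removes the dependence on $h$. The next result shows how little room is left.

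\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Suppose that $\Phi$ is simply laced. If $\Sh_{J,y}(\lambda)=\Pi(\lambda)$, then the origin has depth at least $\max_i\lambda_i-1$.
\item If $\Phi$ is simply laced of rank at least two, then for every $m\geq1$ Theorem~\ref{thm:main} is false with $D=m-1$.
\item If $\Phi$ is not simply laced, then for every $m\geq r$ Theorem~\ref{thm:main} is false with $D=rm-2$.
\end{enumerate}
\end{thm}

In rank at least two, the best value of $D$ therefore satisfies the following bounds.
\[
\begin{array}{l|cccc}
 & A_n,\ D_n,\ E_n & B_n,\ C_n & G_2 & F_4\\ \hline
\text{upper bound} & m & 2m+2 & 3m+3 & 4m+4\\
\text{lower bound} & m & 2m-1 & 3m-1 & 2m-1
\end{array}
\]
We have not closed the gaps in the last three columns. Nor do we describe the shadow when both $\mu$ and the origin have small depth.

In simply-laced types, Theorem~\ref{thm:main} comes from a comparison of shadows which restricts $\lambda$ in only one root direction. We write $\eta^+$ for the dominant element of $W_0\eta$.

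\begin{thm}\label{thm:monotone}
Suppose that $\Phi$ is simply laced. Let $\lambda$ be a dominant coweight and $\gamma$ a positive root. If the depth of the origin is greater than $\pr{\lambda}{\gamma}$, then
\[
\Sh_{J,y}(\lambda)\subseteq\Sh_{J,y}\big((\lambda+\gamma^\vee)^+\big).
\]
\end{thm}

\subsection{Algebraic interpretation}

Let $G$ be a split connected reductive group over $F=k((t))$ with root system $\Phi$. Put $K=G(k[[t]])$, and let $I\subset K$ be the Iwahori subgroup, with the conventions of \cite{MNST}. For the standard parabolic subgroup $P=MN$ of type $J$, let $I_P=(I\cap M(F))N(F)$, as in \cite{GHKR}. For $y$ in the affine Weyl group, put $(I_P)^y=yI_Py^{-1}$.

The points of $Kt^\lambda K\cap(I_P)^yt^\mu K$ are described by labeled folded galleries in \cite[Theorem~1.3]{MNST}. Our theorem decides whether there are any such points, without reference to galleries.

\begin{corollary}\label{cor:cosets}
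Let $\lambda\in R^\vee$ and $D$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $\mu\in R^\vee$. If $\mu$ or the origin has depth at least $D$ with respect to $(J,y)$, then
\[
Kt^\lambda K\cap(I_P)^yt^\mu K\neq\emptyset\quad\Longleftrightarrow\quad\mu\in\Pi(\lambda).
\]
\item If $\nu\in R^\vee$ satisfies $\pr{\nu}{\alpha_i}\geq D$ for all $i$, then
\[
Kt^\nu Kt^\lambda K=\bigcup_{\mu\in\Pi(\lambda)}Kt^{\nu+\mu}K.
\]
\end{enumerate}
\end{corollary}

Several earlier results are related. The gallery model of \cite{MNST} is extended to all local fields in \cite{MST}. For $y=1$, Haines, Kapovich, and Millson \cite{HKM} relate nonemptiness in (1) to branching to Levi subgroups, up to a saturation factor. Schremmer \cite{Schremmer} computes products of Iwahori double cosets under strong regularity hypotheses.

Consider (2) when $\nu$ and $\lambda$ are multiples of the sum $\rho$ of the fundamental coweights, and $\nu+\mu$ is dominant. The analog of this case for tensor products was conjectured by Kostant when $\nu=\lambda=\rho$, and more generally by Biswal and Jeralds. It is proved up to a saturation factor in \cite{CKM,BJ}. Together with \cite{KLM} and the saturation theorems in types $A$ \cite{KT} and $D$ \cite{OpenAI}, this gives the corresponding special cases of (2). We do not use these results, and we make no claim about tensor products.

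\subsection{Methods and examples}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:simply} we prove the comparison behind Theorem~\ref{thm:monotone}, by running the recursion of \cite{MNST} on three collinear points at once. Section~\ref{sec:general} proves a different comparison, valid in all types, by replacing an initial piece of a geodesic. We deduce Theorems~\ref{thm:main} and~\ref{thm:monotone} and Corollary~\ref{cor:cosets} in Section~\ref{sec:proofs}. The examples in Section~\ref{sec:examples} establish Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

We use standard facts about buildings as in \cite{AB}, and refer to \cite[Section~3]{MNST} for chimneys.

\subsection{Coweights}

Identify $A$ with a Euclidean space in which the walls are the hyperplanes $H_{\alpha,k}=\{x\mid\pr{x}{\alpha}=k\}$, for $\alpha\in\Phi$ and $k\in\Z$. The special vertices are then the coweights. Let $C$ be the closed dominant chamber and $\fa\subset C$ the base alcove. Let $\theta$ be the highest root, let $\omega_i$ be the fundamental coweights, and put $\rho=\sum_i\omega_i$.

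For a coweight $\eta$, put $\eta_i=\pr{\eta}{\alpha_i}$ and $\eta^*=(-\eta)^+$. Write $\eta\leq\eta'$ if $\eta'-\eta$ is a sum of simple coroots. The set of indices occurring in this sum is the \emph{support} of $\eta'-\eta$. Recall that $\mu\in\Pi(\lambda)$ if and only if $\mu^+\leq\lambda$.

The next lemma lets us climb from $\mu^+$ to $\lambda$ in small steps. It is close in spirit to Stembridge's description of the covering relations among dominant weights \cite{Stembridge}.

\begin{lemma}\label{lem:climb}
Let $\lambda$ and $m$ be as in Theorem~\ref{thm:main}, and let $L<\lambda$ be dominant. There is a dominant $L'$ with $L<L'\leq\lambda$ such that:
\begin{enumerate}
\item if $E$ is the support of $L'-L$, then $\sum_{j\in E}L'_j\leq m+1$; and
\item if $\Phi$ is simply laced, then $L'=(L+\alpha_i^\vee)^+$ for some $i$ with $L_i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale the inner product so that $n_j=\|\alpha_j^\vee\|^2$ lies in $\{1,r\}$. Then
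\[
\|\eta+\alpha_j^\vee\|^2-\|\eta\|^2=n_j(\eta_j+1).
\]
Since $\|\lambda-L\|^2>0$, some $i$ in the support of $\lambda-L$ has $L_i<\lambda_i\leq m$. Among the indices $i$ in this support with $L_i<m$, choose one with $n_i$ minimal.

Start from $\eta=L+\alpha_i^\vee$, and add $\alpha_j^\vee$ whenever some $\eta_j$ is negative. In that case $(\lambda-\eta)_j>0$, so $j$ is in the support of $\lambda-\eta$. Hence the inequality $\eta\leq\lambda$ is preserved, and the process stops at a dominant $L'$. None of these additions increases the norm. Writing $\beta=L'-L=\sum_{j\in E}b_j\alpha_j^\vee$, we get
\begin{equation}\label{eq:norm}
\sum_{j\in E}b_jn_jL_j+\|\beta\|^2=\|L'\|^2-\|L\|^2\leq n_i(L_i+1).
\end{equation}
Thus $\|\beta\|^2\leq n_i$, and $L_j<n_i\leq m$ for $j\in E\setminus\{i\}$. The choice of $i$ now gives $n_j\geq n_i$ for all $j\in E$. Therefore
\[
n_i\sum_{j\in E}L'_j\leq\sum_{j\in E}b_jn_jL'_j=\|L'\|^2-\|L\|^2+\|\beta\|^2\leq n_i(L_i+2),
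\]
which proves (1).

If $\Phi$ is simply laced, then $\|\beta\|^2\geq1=n_i$, so equality holds in \eqref{eq:norm}. Each addition after that of $\alpha_i^\vee$ then preserves the norm, and so is a simple reflection. This proves (2).
\end{proof}

\subsection{Retractions and the recursion}\label{sec:recursion}

For an alcove $c$ of $A$, let $r_c:X\to A$ be the retraction centered at $c$. For special vertices $u$ and $v$ of $X$, let $\sigma(u,v)$ be their vector distance, which is the dominant representative of $v-u$ in any apartment containing both. Then $\sigma(v,u)=\sigma(u,v)^*$. The shadow with respect to an alcove $\y$ is
\[
\Sh_\y(\lambda)=r_\y\big(\{v\mid\sigma(0,v)=\lambda\}\big).
\]
For alcoves $c,c'$ of $A$ and a coweight $\eta$, put $O(c,c';\eta)=r_{c'}(r_c^{-1}(\eta))$.

\begin{prop}[\cite{MNST}]\label{prop:recursion}
Choose any minimal gallery from $c$ to $c'$, and start with the point $\eta$. Whenever the gallery crosses a wall $H$, and the current point lies strictly on the side of $H$ being entered, we may either keep this point or reflect it in $H$. At the other crossings we keep the point. Then $O(c,c';\eta)$ is the set of possible final points.
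\end{prop}

This is the general form of \cite[Theorem~1.1]{MNST}, proved in Section~4 of that paper, combined with the description of shadows by retractions in its Section~3.4. There $c=\fa$ and $\eta\in R^\vee$, which can always be arranged by changing coordinates by the extended affine Weyl group.

We call each reflection that is carried out a \emph{fold}. Note that $\eta\in O(c,c';\eta)$. If $c'$ lies on a minimal gallery from $c$ to $c''$, then
\begin{equation}\label{eq:compose}
O(c,c'';\eta)=\bigcup_{\eta'\in O(c,c';\eta)}O(c',c'';\eta').
\end{equation}

The shadow $\Sh_\y(\lambda)$ is the union of the sets $O(\fa,\y;w\lambda)$ over $w\in W_0$. On a minimal gallery from $\fa$, a fold in an $\alpha$-wall moves $\eta$ to a point of $\eta+R^\vee$ between $\eta$ and $s_\alpha\eta$. This gives the inclusion $\Sh_\y(\lambda)\subseteq\Pi(\lambda)$ of \cite{MNST}.

On a bounded subset of $X$, a chimney retraction agrees with $r_\y$ for every alcove $\y$ far enough out in a sector of the chimney \cite[Section~3.2]{MNST}. So every shadow is a shadow with respect to an alcove.

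By Proposition~\ref{prop:recursion}, shadows do not depend on $X$. We therefore take $X$ to be the building of the split adjoint group over $\CC((t))$. The fibers of $r_c$ are then the orbits of the Iwahori subgroup $I_c$ fixing $c$. The fibers of the retraction $r_\xi$ from a chamber at infinity $\xi$ are the orbits of the unipotent radical $U_\xi$ of its stabilizer.

\section{Comparing shadows in simply-laced types}\label{sec:simply}

The main result of this section is Proposition~\ref{prop:key}. We first record how the recursion behaves at a special vertex. We then prove the proposition by induction on the depth.

\subsection{The recursion at a special vertex}

In this subsection $\Phi$ is arbitrary. Fix an alcove $\y$, and put $\cR(c,\eta)=O(c,\y;\eta)$. For a coweight $p$ with $\y\subset p+C$, define
\[
\cR_p(\eta)=\cR(p-\fa,\eta).
\]
Let $\br_p$ be the partial order on coweights generated by the relations
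\[
\eta-n\alpha^\vee\br_p\eta\qquad\text{for $\alpha>0$ and $n=\pr{\eta-p}{\alpha}\geq0$.}
\]
These are reflections in walls through $p$, from the positive side to the negative side. Write $\eta\preceq_p\eta'$ if $\cR_p(\eta)\subseteq\cR_p(\eta')$.

\begin{lemma}\label{lem:vertex}
Suppose that $\y\subset p+C$, and let $c$ be an alcove containing $p$.
\begin{enumerate}
\item $\cR_p(\eta)=\bigcup_{\eta'\br_p\eta}\cR(p+\fa,\eta')$. In particular, $\eta'\br_p\eta$ implies $\eta'\preceq_p\eta$.
\item $\cR(p+\fa,\eta)\subseteq\cR(c,\eta)\subseteq\cR_p(\eta)$.
\item If $p$ is dominant and $\eta'\in O(-\fa,c;\eta)$, then $\cR_p(\eta')\subseteq\cR_0(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some minimal gallery from $p-\fa$ to $\y$ passes through $c$ and then through $p+\fa$. So \eqref{eq:compose} gives (2), and reduces (1) to the equality
\[
O(p-\fa,p+\fa;\eta)=\{\eta'\mid\eta'\br_p\eta\}.
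\]
The inclusion $\subseteq$ is clear. For the converse, take $p=0$ and write $\eta=w\eta_0$ with $\eta_0$ antidominant. If $\eta'\br_0\eta$, then $\eta'=u\eta_0$ for some $u\leq w$ in the Bruhat order.

By \cite[Proposition~4.3]{Dyer}, for any reflection order, every Bruhat interval has a maximal chain whose reflections occur in increasing order. The order in which a minimal gallery from $-\fa$ to $\fa$ crosses the walls is a reflection order, and so is its reverse. Hence we can descend from $w$ to $u$ by steps $w'\mapsto s_\alpha w'<w'$, with the positive roots $\alpha$ occurring in the order of the gallery. At each step $\pr{w'\eta_0}{\alpha}\geq0$, so the step either fixes the point or is a fold. This proves (1).

For (3), the alcove $p-\fa$ lies on minimal galleries from $-\fa$ to $c$ and from $-\fa$ to $\y$. By \eqref{eq:compose} there is $\eta''\in O(-\fa,p-\fa;\eta)$ with $\eta'\in O(p-\fa,c;\eta'')$. Then $\eta'\br_p\eta''$, and so $\cR_p(\eta')\subseteq\cR_p(\eta'')\subseteq\cR_0(\eta)$.
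\end{proof}

By part (1), if $\y\subset C$ and $\lambda$ is dominant, then
\begin{equation}\label{eq:shadow}
\Sh_\y(\lambda)=\cR_0(\lambda).
\end{equation}

\subsection{Adding a root}

For the rest of this section $\Phi$ is simply laced, and we identify roots with coroots.

\begin{prop}\label{prop:key}
Let $d\geq0$ be an integer, and suppose that $\y\subset p+d\rho+C$. If $\gamma$ is a positive root and $-1\leq\pr{\eta-p}{\gamma}<d$, then $\eta\preceq_p\eta+\gamma$.
\end{prop}

If $\pr{\eta-p}{\gamma}=-1$, then $\eta\br_p\eta+\gamma$ and the conclusion holds. This settles the case $d=0$.

Now let $d\geq1$, assume the proposition for $d-1$, and translate so that $p=0$. Consider the box
\[
B=\{x\in A\mid 0\leq\pr{x}{\alpha_i}\leq1\text{ for all }i\}.
\]
Every coweight $q\in B$ satisfies $\y\subset q+(d-1)\rho+C$. The inductive hypothesis therefore gives
\begin{equation}\label{eq:IH}
\eta\preceq_q\eta+\alpha\qquad\text{for $q\in B$, $\alpha>0$, and $-1\leq\pr{\eta-q}{\alpha}\leq d-2$.}
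\end{equation}
The next lemma is the main part of the inductive step.

\begin{lemma}\label{lem:three}
Let $\beta$ be a positive root and $\zeta$ a coweight such that $h=\pr{\zeta}{\beta}$ satisfies $1\leq h<d$. Then
\[
\cR_0(\zeta)\subseteq\cR_0(\zeta+\beta)\cup\cR_0(s_\beta\zeta).
\]
\end{lemma}

\begin{proof}
Suppose that $\mu$ lies in the left side but not in the right side. Take a minimal gallery from $-\fa$ through $\fa$ to $\rho-\fa$. It extends to a minimal gallery ending at $\y$, and it crosses walls only from the negative to the positive side. Its alcoves contain $0$ until it reaches $\fa$, and from then on they lie in $B$.

Call a point \emph{available} at an alcove $c$ of this gallery if it lies in
\[
O(-\fa,c;\zeta+\beta)\cup O(-\fa,c;s_\beta\zeta).
\]
An available point remains available at all later alcoves. By Lemma~\ref{lem:vertex}(2) and (3), the following situation is impossible for a special vertex $q\in B$ of $c$:
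\begin{equation}\label{eq:bad}
\mu\in\cR(c,\eta),\quad\text{and}\quad\eta\preceq_q\eta''\text{ for some $\eta''$ available at $c$.}
\end{equation}

We claim that for every alcove $c$ of the gallery there are a coweight $\eta$ and a positive root $\gamma$ with the following properties. Here $q$ denotes the unique vertex of $c$ in $R^\vee$.
\begin{enumerate}
\item[(a)] $\mu\in\cR(c,\eta)$ and $\pr{\eta-q}{\gamma}=h$.
\item[(b)] Both $\eta+\gamma$ and $\eta-h\gamma$ are available at $c$.
\item[(c)] If $c\subset C$, then $\pr{x-q}{\gamma}\geq0$ for all $x\in c$.
\end{enumerate}
For $c=-\fa$, take $\eta=\zeta$ and $\gamma=\beta$. Note also that (c) is automatic for $c=\fa$.

Assume the claim for $c$, and let $c'$ be the next alcove, across the wall $H=H_{\alpha,k}$ with $\alpha>0$. Its vertex in $R^\vee$ is
\[
q'=q+\epsilon\alpha,\qquad\text{where }\epsilon=k-\pr{q}{\alpha}\in\{0,1\}.
\]
If $\epsilon=1$, then $c\subset C$. By Proposition~\ref{prop:recursion} there are two cases.

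\medskip\noindent\emph{Case 1: there is no fold, so $\mu\in\cR(c',\eta)$.}

If $c\subset C$, then the inequality in (c) holds on $c'$ too, because of the direction in which walls are crossed. So in any case $\pr{q'-q}{\gamma}\in\{0,1,2\}$. If this number is $0$, the same $\eta$ and $\gamma$ work for $c'$. Otherwise $\pr{\eta-q'}{\gamma}$ is $h-1$ or $h-2$. Then $\eta\preceq_{q'}\eta+\gamma$ by \eqref{eq:IH}, and we are in the situation \eqref{eq:bad}.

\medskip\noindent\emph{Case 2: there is a fold.} Thus $n=\pr{\eta}{\alpha}-k\geq1$, and $\mu\in\cR(c',\eta')$ for $\eta'=\eta-n\alpha$.

\medskip\noindent\emph{Case 2(a): $n\geq h\pr{\gamma}{\alpha}$.}

Since also $n+\pr{\gamma}{\alpha}\geq0$, both $\eta+\gamma$ and $\eta-h\gamma$ lie weakly on the positive side of $H$. Hence their mirror images $\eta'+\gamma'$ and $\eta'-h\gamma'$ are available at $c'$, where $\gamma'=s_\alpha\gamma$. Moreover $\pr{\eta'-q'}{\gamma'}=h$.

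If $\gamma'$ were negative, we would have $\eta'\br_{q'}\eta'-h\gamma'$, which is \eqref{eq:bad}. So $\gamma'$ is positive. The pair $\eta',\gamma'$ then satisfies (a) and (b) for $c'$. If $c\subset C$, it satisfies (c) by reflection in $H$.

\medskip\noindent\emph{Case 2(b): $\alpha=\gamma$.}

Here $n=h-\epsilon$. If $\epsilon=0$, then $\eta'=\eta-h\gamma$ is itself available. If $\epsilon=1$, then $\pr{\eta+\gamma-q'}{\gamma}=h$, so $\eta'\br_{q'}\eta+\gamma$. Both possibilities give \eqref{eq:bad}.

\medskip\noindent\emph{Case 2(c): $\pr{\gamma}{\alpha}=1$ and $n<h$.}

We have $\pr{\eta'-q'}{\gamma}=h-n-\epsilon\in[0,d-2]$ and $\pr{\eta'+\gamma-q'}{\alpha}=1-n-\epsilon\leq0$. Hence
\[
\eta'\preceq_{q'}\eta'+\gamma\br_{q'}\eta+\gamma-(1-\epsilon)\alpha.
\]
If $\epsilon=1$, the last point is $\eta+\gamma$. If $\epsilon=0$, then $\pr{\eta+\gamma-\alpha-q'}{\alpha}=n-1\in[0,d-2]$, so $\eta+\gamma-\alpha\preceq_{q'}\eta+\gamma$. In either case $\eta'\preceq_{q'}\eta+\gamma$, which gives \eqref{eq:bad}.

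\medskip
These cases are exhaustive, so the claim holds. Apply it to the last alcove $c=\rho-\fa$. This alcove lies between the $\gamma$-walls of levels $\pr{\rho}{\gamma}-1$ and $\pr{\rho}{\gamma}$, and by (c) the vertex $q$ lies on the first of them. So $\pr{\eta-\rho}{\gamma}=h-1$. Then $\eta\preceq_\rho\eta+\gamma$ by \eqref{eq:IH}. This is \eqref{eq:bad} at the vertex $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We continue the inductive step, and omit the subscript $0$ from $\preceq$ and $\br$. For a positive root $\gamma$ put
\[
\zeta^\gamma=\begin{cases}\zeta+\gamma&\text{if }\pr{\zeta}{\gamma}\geq0,\\ s_\gamma\zeta+\gamma&\text{if }\pr{\zeta}{\gamma}\leq0.\end{cases}
\]
It suffices to show that $\zeta\preceq\zeta^\gamma$ whenever $|\pr{\zeta}{\gamma}|<d$. We do so by induction on $\zeta$ with respect to $\br$, within its finite $W_0$-orbit.

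If $\pr{\zeta}{\gamma}\geq1$, then $s_\gamma\zeta\preceq(s_\gamma\zeta)^\gamma=\zeta+\gamma$ by induction, and Lemma~\ref{lem:three} gives the result.

So assume that $\pr{\zeta}{\gamma}\leq0$. By Lemma~\ref{lem:vertex}(1), the set $\cR_0(\zeta)$ is the union of $\cR(\fa,\zeta)$ and of the sets $\cR_0(s_\alpha\zeta)$ with $\alpha>0$ and $\pr{\zeta}{\alpha}>0$. We treat these in turn.

Choose $w\in W_0$ with $w\theta=\gamma$. The alcove $w\fa$ has a panel in $H_{\gamma,1}$, and this wall separates it from $\y$ because $d\geq1$. Let $c'$ be the alcove across this panel. The point $\zeta$ lies strictly on the same side of $H_{\gamma,1}$ as $w\fa$, and $\zeta^\gamma$ is its mirror image. Therefore
\[
\cR(\fa,\zeta)\subseteq\cR(w\fa,\zeta)=\cR(c',\zeta)\subseteq\cR(w\fa,\zeta^\gamma)\subseteq\cR_0(\zeta^\gamma).
\]

Now let $\tau=s_\alpha\zeta$, with $\alpha>0$ and $\pr{\zeta}{\alpha}>0$; in particular $\alpha\neq\gamma$. By induction, it is enough to find a positive root $\delta$ with $|\pr{\tau}{\delta}|<d$ and $\tau^\delta\preceq\zeta^\gamma$. If $s_\alpha\gamma>0$ and $\pr{\zeta^\gamma}{\alpha}\geq0$, take $\delta=s_\alpha\gamma$, for then $\tau^\delta=s_\alpha(\zeta^\gamma)\br\zeta^\gamma$.

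In the two remaining cases, $\alpha$ and $\gamma$ span a subsystem of type $A_2$. We use the usual three coordinates for it, and omit the orthogonal component, which does not change. In both cases $\gamma=e_1-e_2$, so that
\[
\zeta=(a,b,c),\qquad 0\leq b-a<d,\qquad\zeta^\gamma=(b+1,a-1,c).
\]

\noindent\emph{Case 1: $\pr{\zeta^\gamma}{\alpha}<0$.} Then $\pr{\gamma}{\alpha}=-1$, so we may take $\alpha=e_2-e_3$. We have $a\leq c<b$ and $\tau=(a,c,b)$. Take $\delta=\gamma$. Then $|\pr{\tau}{\delta}|=c-a<d$, and
\[
\tau^\delta=(c+1,a-1,b)\br(b,a-1,c+1)\preceq(b+1,a-1,c).
\]
The last step is \eqref{eq:IH} for the root $e_1-e_3$, since $0\leq b-c-1\leq d-2$.

\medskip\noindent\emph{Case 2: $s_\alpha\gamma<0$.} Then $\alpha-\gamma$ is a positive root, so we may take $\alpha=e_1-e_3$. We have $c<a\leq b$ and $\tau=(c,b,a)$. Take $\delta=e_2-e_3$. Then $\pr{\tau}{\delta}=b-a$, and $\tau^\delta=(c,b+1,a-1)$. This is a permutation of the weakly decreasing triple $\zeta^\gamma$, so $\tau^\delta\br\zeta^\gamma$.
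\end{proof}

\section{Comparing shadows in all types}\label{sec:general}

In this section $\Phi$ is arbitrary, and the main result is Proposition~\ref{prop:general}. Near the origin, the retraction from a distant alcove agrees with a retraction from infinity. We use this to replace the initial piece of a geodesic by a longer one, without moving the image of its endpoint.

\subsection{Retractions from infinity}

Let $z$ be a special vertex of $X$, let $e$ be an alcove containing $z$, and let $a$ be a dominant coweight. Let $S(z,e,a)$ be the set of vertices $u$ with $\sigma(z,u)=a$ which lie in a sector based at $z$ whose first alcove is opposite to $e$ at $z$.

Let $\xi$ be a chamber at infinity. Write $\xi_z$ for the first alcove of the sector from $z$ to $\xi$. Put $b_\xi(u)=r_\xi(u)-r_\xi(z)$, computed in coordinates in which $\xi$ is the antidominant chamber.

For a set $\Omega$ of coweights, let $T_j\Omega$ be the union over $\eta\in\Omega$ of the $\alpha_j^\vee$-strings from $\eta$ to $s_j\eta$. The operator $T_j$ preserves inclusions, and $\Omega\subseteq T_j\Omega=T_jT_j\Omega$.

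The next lemma is a set-theoretic form of the Demazure character formula. It is also closely related to the recursions of \cite{GraeberSchwer}.

\begin{lemma}\label{lem:demazure}
If some minimal gallery from $e$ to $\xi_z$ has type $(j_1,\dots,j_l)$, then
\[
b_\xi(S(z,e,a))=T_{j_l}\cdots T_{j_1}\{a\}.
\]
\end{lemma}

\begin{proof}
Write $S=S(z,e,a)$. Two sectors at $z$ with opposite first alcoves lie in a common apartment, which gives the case $l=0$.

Let $l\geq1$ and $j=j_l$. Choose an apartment containing $e$ and $\xi$, and let $\xi'$ be its chamber at infinity which is $j$-adjacent to $\xi$. By induction it suffices to prove that $b_\xi(S)=T_jb_{\xi'}(S)$.

Let $MN$ be the stabilizer of the common panel of $\xi$ and $\xi'$, with Levi factor $M$ determined by this apartment. The extended building of $M$ sits in $X$ as the product of a tree and a Euclidean space, and $\xi$ and $\xi'$ give two ends of the tree. Each special vertex $u$ of $X$ is $N$-conjugate to a unique vertex $\pi(u)$ of this subbuilding. The map $\pi$ is $M$-equivariant, and both $b_\xi$ and $b_{\xi'}$ factor through it.

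Let $\Sigma$ be an orbit of the stabilizer of $z$ in $M$ on the image of $\pi$. It is a sphere about $z$ in the tree. Let $\Sigma^\circ$ consist of those vertices of $\Sigma$ whose path from $z$ does not start towards $\xi'$. On $\Sigma^\circ$ the function $b_{\xi'}$ has a constant value $\eta$. Both $b_\xi$ and $b_{\xi'}$ map $\Sigma$ into the string from $\eta$ to $s_j\eta$. Since the tree is thick, $b_\xi$ maps $\Sigma^\circ$ onto this string. It therefore suffices to show that if $\pi(S)$ meets $\Sigma$, then it contains $\Sigma^\circ$.

Let $u\in S$ with $\pi(u)\in\Sigma$. For a general element $g$ of the copy of $M(\CC)$ fixing $z$, we have $gu\in S$ and $g\pi(u)\in\Sigma^\circ$, because both conditions are open and nonempty. So $\pi(S)$ meets $\Sigma^\circ$. Next, $e$ and $\xi'_z$ lie on the same side of the wall separating $\xi'_z$ from $\xi_z$. Hence $I_e\cap M$ is the Iwahori subgroup of $M$ fixing the edge from $z$ towards $\xi'$. This group preserves $S$ and is transitive on $\Sigma^\circ$, which finishes the proof.
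\end{proof}

\begin{corollary}\label{cor:demazure}
Let $a\leq a'$ be dominant, and let $E$ be the support of $a'-a$. Suppose that $e$ is at maximal distance from $\xi_z$ among the alcoves of its $E$-residue at $z$. Then
\[
b_\xi(S(z,e,a))\subseteq b_\xi(S(z,e,a')).
\]
\end{corollary}

\begin{proof}
Let $w_E$ be the longest element of the parabolic subgroup of $W_0$ of type $E$. Some minimal gallery from $e$ to $\xi_z$ begins with a reduced word for $w_E$. Let $T$ be the composite of the operators $T_j$ along this word. By Lemma~\ref{lem:demazure}, it is enough to show that $T\{a\}\subseteq T\{a'\}$.

The same lemma shows that $\Omega=T\{a'\}$ does not depend on the reduced word. As this word may end in any $j\in E$, we have $T_j\Omega=\Omega$ for all $j\in E$. So it is enough to show that $a\in\Omega$.

We have $a'\in\Omega$. Suppose that $\eta\in\Omega$ and $a<\eta\leq a'$. Some $j$ in the support of $\eta-a$ has $\eta_j>a_j\geq0$, and then $\eta-\alpha_j^\vee\in\Omega$. Repeating this step, we reach $a$.
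\end{proof}

\subsection{Replacing part of a geodesic}

From now on $\xi$ is the chamber at infinity of $C$, and $\y\subset d\rho+C$.

\begin{lemma}\label{lem:agree}
If $\pr{\sigma(0,z)}{\theta}\leq d$, then $r_\y(e)=r_\xi(e)$ for every alcove $e$ containing $z$.
\end{lemma}

\begin{proof}
Choose a gallery $\fa=c_0,\dots,c_l=e$ all of whose panels meet the geodesic $[0,z]$. We show by induction on $i$ that some $g\in I_\y\cap U_\xi$ moves $c_i$ into $A$.

Given such a $g$, the panel between $gc_i$ and $gc_{i+1}$ lies in a wall $H_{\alpha,k}$ with $\alpha>0$. This wall meets $r_\xi([0,z])$, which is a piecewise linear path from $0$ with velocities in $W_0\sigma(0,z)$. So $k\leq d$, and $\y$ lies on the positive side of the wall. The affine root group fixing this side is therefore contained in $I_\y\cap U_\xi$, and one of its elements moves $gc_{i+1}$ into $A$.
\end{proof}

\begin{prop}\label{prop:general}
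Let $L\leq L'$ be dominant, and let $E$ be the support of $L'-L$. If $\kappa\sum_{j\in E}L'_j\leq d$, then $\Sh_\y(L)\subseteq\Sh_\y(L')$.
\end{prop}

\begin{proof}
The hypothesis is invariant under $*$, so we may prove instead that $\Sh_\y(L^*)\subseteq\Sh_\y(L'^*)$. Put
\[
a'=\sum_{j\in E}L'_j\omega_j,\qquad b=L'-a',\qquad a=L-b.
\]
These coweights are dominant. For $a$, this holds because $a_j=L_j$ for $j\in E$, while $a_j=-(L'-L)_j\geq0$ for $j\notin E$. Moreover $\pr{a}{\theta}\leq\pr{a'}{\theta}\leq d$.

Let $v$ be a vertex with $\sigma(v,0)=L$. In an apartment containing $v$ and $0$, choose coordinates in which the vector from $v$ to $0$ is $L$. Put $z=v+b$ and $e_0=z-\fa$, so that $0\in S(z,e_0,a)$.

Since $b_j=0$ for $j\in E$, every alcove in the $E$-residue of $e_0$ at $z$ contains an initial segment of $[z,v]$. This residue is an irreducible flag variety. Choose a general alcove $e$ in it. Then $0\in S(z,e,a)$, and $e$ is at maximal distance from $\xi_z$ in the residue.

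By Corollary~\ref{cor:demazure}, there is $u\in S(z,e,a')$ with $r_\xi(u)=0$. Take $g\in U_\xi$ with $gu=0$, and put $z'=gz$ and $e'=ge$. Then $0\in S(z',e',a')$. Lemma~\ref{lem:agree} applies to both $z$ and $z'$, and gives
\[
r_\y(e')=r_\xi(e')=r_\xi(e)=r_\y(e).
\]
So there is $g'\in I_\y$ with $g'e=e'$. Put $v'=g'v$, so that $r_\y(v')=r_\y(v)$.

The vertex $v'$ lies in a sector at $z'$ with first alcove $e'$, and the origin lies in a sector at $z'$ whose first alcove is opposite to $e'$. Hence $\sigma(v',0)=b+a'=L'$, and so $r_\y(v)\in\Sh_\y(L'^*)$.
\end{proof}

\section{Convexity and double cosets}\label{sec:proofs}

We now assemble the proofs of the main results. As in Section~\ref{sec:recursion}, replace the chimney by an alcove $\y$ far out in one of its sectors. This does not change the wall counts for the roots of the Levi subsystem, and the other counts can be made as large as we like. So the hypotheses on depth are preserved.

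Since $w\Sh_\y(\lambda)=\Sh_{w\y}(\lambda)$ for $w\in W_0$, we may also assume that $\y\subset C$. The origin then has depth at least $d$ if and only if $\y\subset d\rho+C$.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Proposition~\ref{prop:key} gives $\lambda\preceq_0\lambda+\gamma\br_0(\lambda+\gamma)^+$. Now apply \eqref{eq:shadow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that $\Sh_\y(\lambda)\subseteq\Pi(\lambda)$. Let $\mu\in\Pi(\lambda)$, and suppose first that the origin has depth at least $D$. Since $r_\y$ fixes $A$, we have $\mu\in\Sh_\y(\mu^+)$.

Lemma~\ref{lem:climb} gives a chain of dominant coweights from $\mu^+$ to $\lambda$. Each step $L<L'$ of this chain satisfies $\Sh_\y(L)\subseteq\Sh_\y(L')$. This follows from Theorem~\ref{thm:monotone} if $\Phi$ is simply laced, and from Proposition~\ref{prop:general} otherwise. Hence $\mu\in\Sh_\y(\lambda)$.

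Suppose next that $\mu$ has depth at least $D$. The group $I_\y$ is transitive on $r_\y^{-1}(0)$. So $\mu\in\Sh_\y(\lambda)$ if and only if there are vertices $u$ and $v$ with
\[
r_\y(u)=0,\qquad r_\y(v)=\mu,\qquad\sigma(u,v)=\lambda.
\]
Exchanging $u$ and $v$ and translating by $-\mu$, we see that this is equivalent to $-\mu\in\Sh_{\y-\mu}(\lambda^*)$. Now $-\mu\in\Pi(\lambda^*)$, the coordinates of $\lambda^*$ are a permutation of those of $\lambda$, and the origin has depth at least $D$ with respect to $\y-\mu$. So the first case applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cosets}]
By \cite[Section~5.3]{MNST}, the intersection in (1) is nonempty if and only if $\mu\in\Sh_{J,y}(\lambda)$. So (1) follows from Theorem~\ref{thm:main}.

For (2), work in the building of $G$. The product $Kt^\nu Kt^\lambda K$ is the union of the double cosets $Kt^{\sigma(-\nu,v)}K$, over the vertices $v$ with $\sigma(0,v)=\lambda$. Take $\y=-\nu-\fa$. This alcove contains $-\nu$, so $\sigma(-\nu,v)=(\nu+r_\y(v))^+$. The origin has depth $\min_i\nu_i\geq D$, so $r_\y(v)$ runs through $\Pi(\lambda)$.
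\end{proof}

\section{Examples in ranks one and two}\label{sec:examples}

We finish with three examples which prove Theorem~\ref{thm:sharp}. The ambient rank is arbitrary, but each example involves only a subsystem of rank one or two. Throughout, $\y\subset C$.

\subsection{Edges of the Weyl polytope}

Let $\Phi$ be simply laced, and suppose that $\Sh_\y(\lambda)=\Pi(\lambda)$. Let $\lambda_i\geq2$. Given a simple root $\alpha_j$, choose $w\in W_0$ with $w\alpha_i=\alpha_j$. The point $\mu=w\lambda-\alpha_j^\vee$ lies in the interior of an edge of the Weyl polytope.

Run the recursion from $\fa$, starting in $W_0\lambda$. At least one fold is needed to reach $\mu$. Suppose that the last fold moves $\eta\in\Pi(\lambda)$ to $\mu$ across $H_{\beta,k}$, where $\beta>0$ and $k\geq1$. Then $\mu$ lies strictly between $\eta$ and $s_\beta\eta$, so both of these points are on the same edge as $\mu$. This forces $\beta=\alpha_j$, $\eta=w\lambda$, and $k=\lambda_i-1$.

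Hence $H_{\alpha_j,\lambda_i-1}$ separates the origin from $\y$ for every $j$. The depth with respect to a chimney is at least the depth with respect to an alcove in one of its sectors, so Theorem~\ref{thm:sharp}(1) follows.

The two notches in \cite[Figure~1]{MNST} are of this kind. There $\lambda=2\rho$ in type $\tilde A_2$, the origin has depth $0$, and the missing points are the midpoints of the two edges parallel to the root of the chimney.

\subsection{A notch in type $\tilde A_2$}

Let $\Phi$ be simply laced, and let $\alpha_i$ and $\alpha_j$ be adjacent simple roots. Take
\[
\lambda=m\rho,\qquad\y=(m-1)\rho+\fa,\qquad\mu=\lambda-\alpha_i^\vee-\alpha_j^\vee.
\]
The origin has depth $m-1$. The coweight $\mu$ is dominant, and so lies in $\Pi(\lambda)$.

By \eqref{eq:shadow}, every point of the shadow is obtained from $\lambda$ by folds, each of which subtracts a positive multiple of a positive coroot. So the last fold leading to $\mu$ would be in a wall $H_{\beta,k}$ with $\beta\in\{\alpha_i,\alpha_j,\alpha_i+\alpha_j\}$ and
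\[
\pr{\mu}{\beta}<k\leq(m-1)\pr{\rho}{\beta}.
\]
But $\pr{\mu}{\beta}=(m-1)\pr{\rho}{\beta}$ for these three roots. Thus $\mu\notin\Sh_\y(\lambda)$, which proves Theorem~\ref{thm:sharp}(2).

\subsection{A hole in types $\tilde C_2$ and $\tilde G_2$}

Let $m\geq r\geq2$. Let $\alpha_i$ be a short simple root adjacent to a long simple root $\alpha_j$. Then $\pr{\alpha_i^\vee}{\alpha_j}=-r$ and $\pr{\alpha_j^\vee}{\alpha_i}=-1$. Take
\[
\lambda=m\omega_i,\qquad\y=(rm-2)\rho+\fa,\qquad\mu=s_i\lambda-\alpha_j^\vee=\lambda-m\alpha_i^\vee-\alpha_j^\vee.
\]
The origin has depth $rm-2$. Since $\pr{s_i\lambda}{\alpha_j}=rm>0$, we have $\mu\in\Pi(\lambda)$.

Suppose that $\mu$ is obtained from $\lambda$ by folds along a minimal gallery from $-\fa$ through $\fa$ to $\y$. Exactly one fold involves $\alpha_j^\vee$. It subtracts either $\alpha_j^\vee$ or $\beta^\vee=\alpha_i^\vee+\alpha_j^\vee$, where $\beta=\alpha_j+r\alpha_i$. All other folds are in $\alpha_i$-walls.

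Parallel walls are crossed in increasing order, so two consecutive folds cannot both be in $\alpha_i$-walls. Thus there is at most one fold before the special one, and at most one after it. Let $\lambda-a\alpha_i^\vee$ be the point just before the special fold. If $a\geq1$, this point comes from a fold in $H_{\alpha_i,m-a}$.

Suppose that the special fold subtracts $\alpha_j^\vee$. Its wall is $H_{\alpha_j,ra-1}$, which the gallery crosses only if $1\leq a<m$. A final fold must then subtract $(m-a)\alpha_i^\vee$, and its wall is $H_{\alpha_i,1-a}$. This is impossible, since $1-a<m-a$.

Suppose instead that the special fold subtracts $\beta^\vee$. Then $a<m$, and its wall is $H_{\beta,r(m-a)-1}$. Inside $C$ we have $\pr{x}{\beta}\geq r\pr{x}{\alpha_i}$, so this wall is crossed before $H_{\alpha_i,m-a}$. Hence $a=0$. A final fold must then subtract $(m-1)\alpha_i^\vee$, and its wall is $H_{\alpha_i,0}$. This is impossible too, since that wall is crossed before the gallery enters $C$.

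Thus $\mu\notin\Sh_\y(\lambda)$, which proves Theorem~\ref{thm:sharp}(3).

\end{document}
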